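\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\smin}{s_{\min}}
\newcommand{\smax}{s_{\max}}

\begin{document}
\begin{frontmatter}

\title{A short route to adaptive confidence balls for self-similar functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Nickl and Szab\'o on exact, honest and adaptive $\ell^2$-confidence balls over self-similar Sobolev classes. It rests on the observation that an $s$-self-similar sequence has a bounded Sobolev norm of order $s$ and a uniformly divergent one of order $2s$. The argument applies to every self-similarity parameter $\eps\le 1/2$, which closes the gap between the known sufficient and necessary conditions. The original ball and the lower bound are also recovered by brief direct arguments.
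\end{abstract}

\end{frontmatter}

\section{Introduction}

An estimator can attain the minimax rate over a whole scale of Sobolev balls although the data do not reveal how accurate it is. In $\ell^2$-loss, a confidence set that is honest for smoothness $s$ can adapt only up to smoothness $2s$ (\cite{JL}, \cite{CL}, \cite{RV}, \cite{BN}). To go further one has to exclude parameters whose low frequencies give a misleading picture of the high ones. Self-similarity conditions serve this purpose (\cite{PT}, \cite{GN}, \cite{Bull}, \cite{SVZ}, \cite{Arm}; see \cite{GNbook} for a general account).

Nickl and Szab\'o \cite{NS} introduced a particularly weak condition of this kind, indexed by a function $\eps(s)$. Their main result, Theorem 2 there, provides a ball with exact honest asymptotic coverage and adaptive diameter when $\eps(s)\le ms/(2s+1/2)$ for some $m<1$. They also showed that no such ball exists for $\eps>1/2$ and a wide smoothness window. The positive result is proved by locating a Lepski resolution level from both sides with exponential inequalities, converting it into an estimate of $s$, and correcting that estimate by means of three interdependent constants.

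In the present article all of this is replaced by one elementary step. The ball only needs a statistic that lies a little inside the interval $(s,2s)$. If $\eps\le1/2$, summing the self-similarity inequalities shows that the Sobolev norm of order $2s$ diverges, while that of order $s$ is bounded. So we look at the first $n^{o(1)}$ coefficients, where the noise is negligible, and take the order at which their Sobolev norm becomes large. Apart from the choice of an adaptive estimator as centre, the proof then needs only Markov's inequality and the central limit theorem. It occupies Section \ref{sec:proof}, and yields the conclusions of \cite[Theorem 2]{NS} for all $\eps\le1/2$. We are not aware of an earlier result in the range $s/(2s+1/2)\le\eps\le1/2$. Sections \ref{sec:original} and \ref{sec:lower} are supplements: one covers the very ball defined in \cite{NS}, the other reproves the lower bound.

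Several ingredients are borrowed. Confidence balls obtained by estimating the loss go back to Li \cite{Li}. The split-sample form is due to Robins and van der Vaart \cite{RV}, and Lemma \ref{lem:ball} streamlines its use in \cite{NS}. The closest precedent for our statistic is Bull's \cite{Bull} estimate of H\"older smoothness, the first exponent at which a ratio of truncated empirical norms reaches a known self-similarity constant. The centre in the Appendix is Lepski's estimator \cite{Lep}, and Section \ref{sec:lower} uses Ingster's second moment method \cite{Ing}.

\section{Main results}

The data follow the Gaussian sequence model
\[
y_k=f_k+n^{-1/2}g_k,\qquad k\in\mathbb N,
\]
with $f\in\ell^2$ and independent standard normal $g_k$. For $t\ge0$ put $\|f\|_{t,2}^2=\sum_k k^{2t}f_k^2$, and write $\|\cdot\|_2=\|\cdot\|_{0,2}$ and $S^s(B)=\{f:\|f\|_{s,2}\le B\}$. The projection $K_j$ keeps the first $2^j$ coordinates, and $|C|$ is the $\ell^2$-diameter of a set $C$, with $|\emptyset|=0$. We fix a window $0<\smin<\smax<\infty$ and a level $\alpha\in(0,1)$, and let $\gamma_\alpha$ be the $1-\alpha$ quantile of $N(0,1)$.

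\subsection{Self-similarity conditions}

Let $s>0$, $\eps\in(0,1]$, $0<b<B$ and $J_0\in\mathbb N$. The class $S^s_\eps(b,B,J_0)$ of \cite{NS} consists of all $f$ with $b\le\|f\|_{s,2}\le B$ and
\begin{equation}\label{eq:ss}
\sum_{2^{J(1-\eps)}\le k\le 2^J}f_k^2\ \ge\ c(s)\,\|f\|_{s,2}^2\,2^{-2Js}\qquad\text{for all integers }J\ge J_0,
\end{equation}
where $c(s)=2^{2s+5}$. For a function $\eps(\cdot)$ on the window we set
\[
\mathbb S(\eps)=\bigcup_{s\in[\smin,\smax]}S^s_{\eps(s)}(b,B,J_0).
\]
The classes grow with $\eps$. For the positive results we only use that the right hand side of \eqref{eq:ss} is at least $b^22^{-2Js}$.

\subsection{Construction of the confidence ball}

Adding and subtracting an independent copy of the noise produces two samples
\[
y'=f+\sqrt{2/n}\,g',\qquad y''=f+\sqrt{2/n}\,g'',
\]
where $g',g''$ are independent standard normal sequences. Their joint law is denoted by $\Pr_f$.

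As in \cite{NS}, the centre is an arbitrary adaptive estimator $\hat f_n=\hat f_n(y')\in\ell^2$. We call $\hat f_n$ \emph{adaptive} if two conditions hold for each $s\in[\smin,\smax]$. First, for each $\delta>0$ there is $M(s,\delta)>0$ such that, for all $B>0$,
\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}\sup_{f\in S^s(B)}{\Pr}_f\Big(\|\hat f_n-f\|_2\ge M(s,\delta)B^{1/(2s+1)}n^{-s/(2s+1)}\Big)\le\delta .
\end{equation}
Second, for each $B>0$ and uniformly in $f\in S^s(B)$,
\begin{equation}\label{eq:tight}
n^{s/(2s+1)}\|\hat f_n-f\|_2+\|\hat f_n\|_{s,2}=O_P(1).
\end{equation}
By Markov's inequality every centre admitted in \cite{NS} is adaptive. If \eqref{eq:tight} is also uniform in $s$, we call $\hat f_n$ \emph{uniformly adaptive}. An explicit example is verified in the Appendix.

Given a statistic $t=t(y')\ge0$, define
\[
N=2^{\lceil (\log_2n)/(t+1/2)\rceil},\qquad U=\sum_{k\le N}(y_k''-\hat f_{n,k})^2-\frac{2N}{n},\qquad \tau=\frac{\sqrt{8N}}{n},
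\]
and the ball
\[
C_n(t)=\big\{u\in\ell^2:\ \|u-\hat f_n\|_2^2\le U+\gamma_\alpha\tau\big\}.
\]
Our choice of $t$ is
\begin{equation}\label{eq:that}
\hat t_n=\inf\big\{t\ge0:\ \|K_py'\|_{t,2}\ge p^{1/4}\big\},\qquad p=\big\lceil\sqrt{\log n}\,\big\rceil .
\end{equation}
It is almost surely finite because $y_2'\ne0$, and it involves none of $\smin,\smax,\eps,b,B,J_0$.

\begin{theorem}\label{thm:main}
Let $\hat f_n$ be uniformly adaptive, let $C_n=C_n(\hat t_n)$, and suppose that $\eps(s)\le1/2$ for all $s\in[\smin,\smax]$. Then, for all $0<b<B$ and $J_0\in\mathbb N$,
\begin{equation}\label{eq:cov}
\sup_{f\in\mathbb S(\eps)}\big|{\Pr}_f(f\in C_n)-(1-\alpha)\big|\to0 .
\end{equation}
Moreover, for each $s\in[\smin,\smax]$ and $\delta>0$ there is $C(s,\delta)$, independent of $b,B,J_0$, such that
\begin{equation}\label{eq:diam}
\limsup_{n\to\infty}\sup_{f\in S^s_{\eps(s)}(b,B,J_0)}{\Pr}_f\Big(|C_n|\ge C(s,\delta)B^{1/(2s+1)}n^{-s/(2s+1)}\Big)\le\delta .
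\end{equation}
\end{theorem}

\begin{remark}
Since $ms/(2s+1/2)<1/2$, this gives the conclusions of \cite[Theorem 2]{NS} over larger classes. The statement is asymptotic, as it is there. Our proof takes effect only once $p^{1/4}$ exceeds $2B$, and we make no claim about \eqref{eq:that} at moderate sample sizes.
\end{remark}

The ball of \cite{NS} corresponds to another choice of $t$. Fix $s'>\smax$, put $v_l=\sqrt{2^{l+1}/n}$ and $\mathcal J=\mathbb N\cap[(\log_2n)/(2s'+1),\log_2n]$, and define the Lepski level
\begin{equation}\label{eq:lepski}
\hat j=\min\big\{j\in\mathcal J:\ \|K_ly'-K_jy'\|_2\le2v_l\ \text{ for all }l\in\mathcal J,\ l>j\big\}.
\end{equation}
Let $m,\kappa_1,\kappa_2\in(0,1)$ satisfy
\begin{equation}\label{eq:kappa}
1+\kappa_1<2\kappa_2^2,\qquad m<G(\smin),\qquad\text{where } G(s)=\frac{\kappa_1(2s+1/2)}{(1+\kappa_1)s+1/2},
\end{equation}
and set
\[
\tilde t_n=\frac1{\kappa_2}\Big(\frac{\log_2n}{2\hat j}-\frac12\Big).
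\]
Then $(\log_2n)/(\tilde t_n+1/2)$ is the quantity called $J_n$ in \cite{NS}, so $C_n(\tilde t_n)$ is exactly their ball. The next statement is therefore their Theorem 2 in its literal form.

\begin{theorem}[Nickl and Szab\'o]\label{thm:NS}
Let $\hat f_n$ be adaptive and suppose that $\eps(s)\le ms/(2s+1/2)$ for all $s\in[\smin,\smax]$. Then $C_n=C_n(\tilde t_n)$ satisfies \eqref{eq:cov} and \eqref{eq:diam} for all $0<b<B$ and $J_0\in\mathbb N$.
\end{theorem}

\subsection{Information theoretic lower bound}

The following is Theorem 3 of \cite{NS}. Combined with Theorem \ref{thm:main} it determines the threshold, including the endpoint.

\begin{theorem}[Nickl and Szab\'o]\label{thm:lower}
Let $\alpha<1/2$, $\eps\in(0,1)$, $0<r<r'<s<r/(1-\eps)$ and $r_n=o(n^{-r'/(2r'+1/2)})$. There are $b,B,J_0$ for which no confidence set satisfies both
\[
\liminf_{n\to\infty}\ \inf_{f\in S^r_\eps\cup S^s_\eps}{\Pr}_f(f\in C_n)\ge1-\alpha
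\qquad\text{and}\qquad
\sup_{f\in S^s_\eps}{\Pr}_f(|C_n|>r_n)\to0,
\]
where both classes have parameters $(b,B,J_0)$.
\end{theorem}

\begin{corollary}
Let $\alpha<1/2$ and $\smax>2\smin$, and let $\eps\in(0,1)$ be constant. A confidence set satisfying \eqref{eq:cov} and \eqref{eq:diam} for all $b,B,J_0$ exists if and only if $\eps\le1/2$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}. If $\eps>1/2$, apply Theorem \ref{thm:lower} with $r=\smin$, $2r<s<\min\{\smax,r/(1-\eps)\}$, $r<r'<s/2$ and $r_n=n^{-s/(2s+1)}\log n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

To obtain uniform statements it suffices to argue along arbitrary sequences $s=s_n\in[\smin,\smax]$ and $f=f^{(n)}$, with $b,B,J_0$ fixed. All limits below are taken along such sequences, under $\Pr_f$.

\begin{lemma}\label{lem:pilot}
If $f\in S^s_{1/2}(b,B,J_0)$, then $\Pr_f(s+1/p\le\hat t_n\le2s-1/p)\to1$.
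\end{lemma}

\begin{lemma}\label{lem:ball}
Let $f\in S^s(B)$, assume \eqref{eq:tight} along the sequence, and let $t=t(y')\ge0$ satisfy $\Pr_f(s+1/p\le t\le2s-1/p)\to1$. Then
\[
{\Pr}_f(f\in C_n(t))\to1-\alpha\qquad\text{and}\qquad |C_n(t)|=2\|\hat f_n-f\|_2+o_P(n^{-s/(2s+1)}).
\]
\end{lemma}

Since $S^s_{\eps(s)}\subset S^s_{1/2}$, the two lemmas give \eqref{eq:cov}. Together with \eqref{eq:rate} they give \eqref{eq:diam} with $C(s,\delta)=3M(s,\delta)$.

\subsection{Proof of Lemma \ref{lem:pilot}}

Multiply \eqref{eq:ss} by $2^{2Js}$ and sum over $J_0\le J\le p$. As $\eps=1/2$, the coefficient $f_k$ occurs in the $J$th inequality only if $k\le2^p$ and $2^J\le k^2$. Summing a geometric series we get
\[
b^2(p-J_0)\ \le\ \sum_{k\le2^p}f_k^2\sum_{J:\,2^J\le k^2}2^{2Js}\ \le\ \frac{\|K_pf\|_{2s,2}^2}{1-4^{-s}} .
\]
Because $k^{1/p}\le2$ for $k\le2^p$, shifting the order by $1/p$ changes these norms by a factor of at most two. Hence, for large $n$ and some $c=c(b,\smin)>0$,
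\[
\|K_pf\|_{s+1/p,2}\le2B,\qquad \|K_pf\|_{2s-1/p,2}\ge c\sqrt p .
\]
For $0\le t\le2\smax+1$ the noise satisfies
\[
\E_f\|K_p(y'-f)\|_{t,2}^2\le2^{p(4\smax+3)+1}/n\to0,
\]
since $p=o(\log n)$. So, with probability tending to one,
\[
\|K_py'\|_{s+1/p,2}<p^{1/4}<\|K_py'\|_{2s-1/p,2}.
\]
The lemma follows because $t\mapsto\|K_py'\|_{t,2}$ is nondecreasing. \qed

\subsection{Proof of Lemma \ref{lem:ball}}

With probability tending to one, $1/(t+1/2)$ lies between $1/(2s+1/2)$ and $2/(2s+1)$, at distance at least $(2\smax+1/2)^{-2}/p$ from both. Since $n^{1/(t+1/2)}\le N<2n^{1/(t+1/2)}$ and $(\log n)/p\to\infty$, it follows that
\begin{equation}\label{eq:N}
n^{1/(2s+1/2)}/N=o_P(1),\qquad N=o_P\big(n^{2/(2s+1)}\big).
\end{equation}
Put $h=f-\hat f_n$. Expanding the squares in $U$ gives
\[
\frac{U-\|h\|_2^2}{\tau}=\frac1{\sqrt{2N}}\sum_{k\le N}\big((g_k'')^2-1\big)+\sqrt{\frac nN}\sum_{k\le N}h_kg_k''-\frac n{\sqrt{8N}}\sum_{k>N}h_k^2 .
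\]
The pair $(N,h)$ is independent of $g''$, and $N\to\infty$ in probability. By the central limit theorem the first term converges in law to $N(0,1)$. Given $y'$, the second term is centred with variance at most $n\|h\|_2^2/N=O_P(n^{1/(2s+1)}/N)$. The third is at most $nN^{-2s-1/2}\|h\|_{s,2}^2$ in absolute value. By \eqref{eq:tight} and \eqref{eq:N} both of these bounds are $o_P(1)$. Hence $(U-\|h\|_2^2)/\tau$ converges in law to $N(0,1)$, and
\[
{\Pr}_f(f\in C_n(t))={\Pr}_f\big((U-\|h\|_2^2)/\tau\ge-\gamma_\alpha\big)\to1-\alpha .
\]
The same limit shows that the squared radius $\max(U+\gamma_\alpha\tau,0)$ equals $\|h\|_2^2+O_P(\tau)$. By \eqref{eq:N} we have $\tau=o_P(n^{-2s/(2s+1)})$, and taking square roots completes the proof. \qed

\section{Proof of Theorem \ref{thm:NS}}\label{sec:original}

We check that $\tilde t_n$ also falls inside $(s,2s)$. Let $f\in S^s_\eps(b,B,J_0)$ with $\eps=\eps(s)<1/2$. We work, for large $n$, on the event $\Omega_n$ of Proposition \ref{prop:centre} in the Appendix. The terms $O(1)$ and $o(1)$ below are nonrandom and uniform in $s$ and $f$.

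Put $l=\lfloor\hat j/(1-\eps)\rfloor+1$. Then $l\ge J_0$, and the $l$th window in \eqref{eq:ss} is contained in $(2^{\hat j},2^l]$. If $l\le\log_2n$, then \eqref{eq:ss}, \eqref{eq:lepski} and the definition of $\Omega_n$ give
\[
b\,2^{-ls}\le\|K_lf-K_{\hat j}f\|_2\le\|K_ly'-K_{\hat j}y'\|_2+\|K_l(y'-f)\|_2\le\tfrac72v_l,
\]
so that $2^{l(2s+1)}\ge nb^2/25$. Thus $l\ge(\log_2n)/(2s+1)-O(1)$, which is also true if $l>\log_2n$. Using $\hat j\ge(1-\eps)(l-1)$ and the upper bound in Proposition \ref{prop:centre}, we obtain
\begin{equation}\label{eq:two}
(1-\eps)\frac{\log_2n}{2s+1}-O(1)\ \le\ \hat j\ \le\ \frac{\log_2n}{2s+1}+O(1).
\end{equation}
The function $G$ in \eqref{eq:kappa} is increasing, so $\eps\le G(s)s/(2s+1/2)$, that is,
\[
\frac{s+1/2}{1-\eps}\le(1+\kappa_1)s+\frac12 .
\]
Therefore \eqref{eq:two} and $1+\kappa_1<2\kappa_2^2$ imply $s/\kappa_2-o(1)\le\tilde t_n\le2\kappa_2s+o(1)$. With $\eta=(1-\kappa_2)\smin/4$ we thus have, for large $n$,
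\[
s+3\eta\le\tilde t_n\le2s-3\eta .
\]

For fixed $s$, Lemma \ref{lem:ball} and \eqref{eq:rate} now give \eqref{eq:diam}. For \eqref{eq:cov}, cover the window by finitely many intervals $[r,r+\eta]$ with $r\in[\smin,\smax]$. If $s$ lies in such an interval, then $f\in S^r(B)$ and $r+\eta\le\tilde t_n\le2r-\eta$. So Lemma \ref{lem:ball} applies with the fixed smoothness $r$, and no uniformity in $s$ is required of the centre. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The recursive construction in \cite{NS} produces a single sequence at which coverage fails. The theorem as stated concerns uniform coverage, and for this one perturbation is enough.

Choose $q\in(s,r/(1-\eps))$, and let $f^0_k=k^{-q-1/2}$ for odd $k$ and $f_k^0=0$ for even $k$. Put $D=\lceil n^{1/(2r+1/2)}\log n\rceil$. For $\beta\in\{-1,1\}^D$, obtain $f^\beta$ from $f^0$ by setting $f^\beta_{2i}=\beta_iD^{-r-1/2}$ for $i\le D$. With $b=1$ and $B^2=\|f^0\|_{s,2}^2+4^r$, both $\|f^0\|_{s,2}$ and $\|f^\beta\|_{r,2}$ lie in $[b,B]$.

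For large $J$ the odd coordinates alone contribute at least a constant multiple of $2^{-2Jq(1-\eps)}$ to the sum in \eqref{eq:ss}. As $q(1-\eps)<r$, this exceeds $c(s)B^22^{-2Jr}$ for all $J\ge J_0$, with $J_0$ independent of $n$ and $\beta$. Hence $f^0\in S^s_\eps$ and $f^\beta\in S^r_\eps$.

Let $w^2=nD^{-2r-1}$. The average over $\beta$ of the likelihood ratios $d\Pr_{f^\beta}/d\Pr_{f^0}$ is $Z=\prod_{i\le D}e^{-w^2/2}\cosh(w\sqrt n\,y_{2i})$, and
\[
\E_{f^0}Z^2=\cosh(w^2)^D\le\exp\big(n^2D^{-4r-1}/2\big)\to1 .
\]
Since $\E_{f^0}Z=1$, we get $\E_{f^0}|Z-1|\to0$.

Suppose $C_n$ has both properties, and let $A=\{f^0\in C_n,\ |C_n|\le r_n\}$. For large $n$ we have $\|f^\beta-f^0\|_2=D^{-r}>r_n$, so on $A$ no $f^\beta$ belongs to $C_n$. Consequently
\[
1-\alpha-o(1)\le{\Pr}_{f^0}(A)\le2^{-D}\sum_\beta{\Pr}_{f^\beta}(A)+o(1)\le\alpha+o(1),
\]
which contradicts $\alpha<1/2$. \qed

\appendix
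\section{}

For completeness we verify that Lepski's estimator $K_{\hat j}y'$, with $\hat j$ from \eqref{eq:lepski}, can serve as the centre. No self-similarity is needed here.

\begin{proposition}\label{prop:centre}
The probability of the event
\[
\Omega_n=\big\{\|K_l(y'-f)\|_2\le\tfrac32v_l\ \text{ for all }l\in\mathcal J\big\}
\]
does not depend on $f$ and tends to one. For each $B>0$ and all large $n$, the following hold on $\Omega_n$ for all $s\in[\smin,\smax]$ and $f\in S^s(B)$:
\[
\hat j\le j^*:=\Big\lceil\frac{\log_2(2nB^2)}{2s+1}\Big\rceil,
\]
\[
\|K_{\hat j}y'-f\|_2<12B^{1/(2s+1)}n^{-s/(2s+1)},\qquad \|K_{\hat j}y'\|_{s,2}\le2^{s+3}B .
\]
In particular $K_{\hat j}y'$ is uniformly adaptive.
\end{proposition}

\begin{proof}
We have $\|K_l(y'-f)\|_2^2/v_l^2=2^{-l}\sum_{k\le2^l}(g_k')^2$ and $\min\mathcal J\to\infty$, so the first claim follows from the strong law of large numbers.

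For large $n$ we have $j^*\in\mathcal J$, whatever $s$ is, and $\|f-K_{j^*}f\|_2\le B2^{-j^*s}\le v_{j^*}/2$. On $\Omega_n$ it follows that $\|K_ly'-K_{j^*}y'\|_2\le v_{j^*}/2+\frac32v_l\le2v_l$ for all $l>j^*$ in $\mathcal J$. Hence $\hat j\le j^*$, and
\begin{align*}
\|K_{\hat j}y'-f\|_2&\le\|K_{\hat j}y'-K_{j^*}y'\|_2+\|K_{j^*}(y'-f)\|_2+\|K_{j^*}f-f\|_2\le4v_{j^*},\\
\|K_{\hat j}y'\|_{s,2}&\le\|K_{j^*}y'\|_{s,2}\le B+\tfrac32\,2^{j^*s}v_{j^*}.
\end{align*}
Inserting $2^{j^*}\le2(2nB^2)^{1/(2s+1)}$ gives the stated bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arm} T.~B. Armstrong. Adaptation bounds for confidence bands under self-similarity. \emph{Bernoulli} 27 (2021), 1348--1370.

\bibitem{Bull} A.~D. Bull. Honest adaptive confidence bands and self-similar functions. \emph{Electron. J. Stat.} 6 (2012), 1490--1516.

\bibitem{BN} A.~D. Bull and R. Nickl. Adaptive confidence sets in $L^2$. \emph{Probab. Theory Related Fields} 156 (2013), 889--919.

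\bibitem{CL} T.~T. Cai and M.~G. Low. Adaptive confidence balls. \emph{Ann. Statist.} 34 (2006), 202--228.

\bibitem{GN} E. Gin\'e and R. Nickl. Confidence bands in density estimation. \emph{Ann. Statist.} 38 (2010), 1122--1170.

\bibitem{GNbook} E. Gin\'e and R. Nickl. \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press, 2016.

\bibitem{Ing} Yu.~I. Ingster. Asymptotically minimax hypothesis testing for nonparametric alternatives I--III. \emph{Math. Methods Statist.} 2 (1993).

\bibitem{JL} A. Juditsky and S. Lambert-Lacroix. Nonparametric confidence set estimation. \emph{Math. Methods Statist.} 12 (2003), 410--428.

\bibitem{Lep} O.~V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35 (1990), 454--466.

\bibitem{Li} K.-C. Li. Honest confidence regions for nonparametric regression. \emph{Ann. Statist.} 17 (1989), 1001--1008.

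\bibitem{NS} R. Nickl and B. Szab\'o. A sharp adaptive confidence ball for self-similar functions. \emph{Stochastic Process. Appl.} 126 (2016), 3913--3934. arXiv:1406.3994.

\bibitem{PT} D. Picard and K. Tribouley. Adaptive confidence interval for pointwise curve estimation. \emph{Ann. Statist.} 28 (2000), 298--335.

\bibitem{RV} J. Robins and A. van der Vaart. Adaptive nonparametric confidence sets. \emph{Ann. Statist.} 34 (2006), 229--253.

\bibitem{SVZ} B. Szab\'o, A.~W. van der Vaart and J.~H. van Zanten. Frequentist coverage of adaptive nonparametric Bayesian credible sets. \emph{Ann. Statist.} 43 (2015), 1391--1428.

\end{thebibliography}

\end{document}
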